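\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Bin}{\mathrm{Bin}}

\title{On the Gap to Capacity of Random Linear Coding \\ over Packet Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far random linear coding over a fixed field can fall short of capacity at finite block length. We consider arbitrary wireline or wireless schedules of packet transmissions, with arbitrary losses and delays, that have capacity $m$ packets and involve $r$ relays. We bound the probability of error by an explicit function of $m$, $r$, the field size $q$, and the number of message packets. For all values of these four parameters, a tandem network attains the bound to within a factor $\exp(c\ln^2(m+r+2))$, where $c$ is an absolute constant.

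We also find the asymptotic value of the worst-case expected loss in rank, uniformly in $r$. It is about $r\log_q(m/r)$ when $r$ is small compared with $m$, and it reaches $m-o(m)$ at $r=(q-1)m$. The analysis compares the code with a queueing network that has the same product-form stationary distributions under every schedule. For Poisson traffic with i.i.d.\ losses, we obtain the exact error exponent over every field, which corrects the known formula at low rates.
\end{abstract}

\section{Introduction}

Random linear coding asks little of the nodes in a packet network. Each node keeps what it hears and transmits random linear combinations of it. Lun, M\'edard, Koetter, and Effros \cite{lmke} proved that this suffices to achieve capacity, for unicast and multicast and over any finite field, provided that receptions on each link have an average rate. Their theorem concerns a fixed network and a block length that tends to infinity.

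At finite block length, the natural benchmark is the capacity $m$ of the schedule that actually occurs, i.e., the number of packets that could have been routed in hindsight \cite{wu}. Haeupler, Kim, and M\'edard \cite{hkm} showed that the scheme meets this benchmark with high probability if the field is large enough for the schedule. Over a fixed field it does not, and we ask how much is lost.

Several upper bounds are known. Maymounkov, Harvey, and Lun \cite{mhl} treat arbitrary schedules. As reported in \cite{hkm}, their overhead for $K$ message packets and error probability $\varepsilon$ is $\log K+\log(1/\varepsilon)$ times a product of two parameters, each of which can be of order $K$. Heidarzadeh and Banihashemi \cite{hb1,hb2} study line networks over $\mathbb{F}_2$ and single out the one-in-one-out schedule as a worst case. For $L$ links, they bound its loss in rank by $L\log_2(mL/\varepsilon)$ \cite[Lemma 6]{hb2}. Haeupler \cite{hae} obtains stopping times of optimal order for gossip. Guang and Fu \cite{gf} identify worst-case acyclic networks in a different model, where a node transmits only after all its inputs have arrived.

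In this paper, we find the worst case over all schedules and all topologies with $r$ relays. For an explicit function $I$, the largest possible probability of error $p_e^*$ satisfies
\begin{equation}
e^{-I(m,r,K-1)-c\ln^2(m+r+2)}\le p_e^*\le 2e^{-I(m,r,K-1)}
\label{eq:main}
\end{equation}
for all $q$, $K$, $m$, and $r$. The lower bound comes from the one-in-one-out tandem. One consequence is that an overhead of
\begin{equation}
r\log_q\bigl(e(1+m/r)\bigr)+\log_q(1/\varepsilon)
\label{eq:overhead}
\end{equation}
packets always suffices. For example, with $q=2$, $m=1000$, $r=10$, and $\varepsilon=10^{-3}$, an overhead of $91$ packets suffices on any topology, whereas the bound of \cite{hb2} for the line exceeds $257$. The coding theorems of \cite{lmke} also follow.

Our methods have several sources. The idea that innovative packets move like jobs in a queueing network is from \cite{lmke}, and the idea of maintaining independent vectors along disjoint paths is from \cite{jag}. The queues we obtain form a $q$-boson zero-range process, of the kind studied on the line in \cite{cp}. Bounding a generating function by comparison with a stationary system, and splitting the stationary system into a boundary part and a bulk part, are techniques from last-passage percolation; see Emrah, Janjigian, and Sepp\"al\"ainen \cite{ejs}, who build on an identity of Rains, and Landon and Sosoe \cite{ls}. The last step of our lower bound adapts Alexander's method for subadditive functions \cite{ale}.

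Section~\ref{sec:scheme} recalls the scheme, and Section~\ref{sec:model} gives the model. Section~\ref{sec:theorems} develops the coding theorems, whose formal proofs are in the appendix. Section~\ref{sec:poisson} treats Poisson traffic.

\section{Coding scheme}
\label{sec:scheme}

We use the scheme of \cite{lmke} without change. The source $s$ starts with $K\ge1$ message packets, which are vectors over $\F$. Every node stores each packet it receives. Every injected packet is a linear combination of its sender's stored packets, with independent uniform coefficients. The header carries the \emph{global encoding vector}, which expresses the packet in terms of the messages. An error occurs if the global encoding vectors at the sink $t$ do not span $\F^K$. We write $p_e$ for its probability.

As in \cite{lmke}, we also express each packet in terms of the packets injected by $s$. Each of these is assigned its own unit vector, and every other packet inherits an \emph{auxiliary encoding vector} by linearity. Let $N$ be the rank of the auxiliary encoding vectors received by $t$.

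The global encoding vectors of the packets injected by $s$ are independent and uniform, and they are independent of the auxiliary vectors. Given $N$, an error therefore has the probability that a uniform $N\times K$ matrix has rank less than $K$. For $N\ge K$, this is at least $q^{K-1-N}$, as we see by exposing the last column. It is at most $q^{-N}(q^K-1)/(q-1)$, by a union bound over the lines of $\F^K$. Hence
\begin{equation}
\E\min(1,q^{K-1-N})\le p_e\le 2\,\E\min(1,q^{K-1-N}).
\label{eq:pe}
\end{equation}

\section{Model}
\label{sec:model}

The network consists of $s$, $t$, and $r$ other nodes, which we call \emph{relays}. A \emph{schedule} is a finite sequence of injections and receptions. Each packet is injected by one node and is later received by any number of nodes, possibly at different times. Thus loss, delay, reordering, and broadcast are all allowed. Except in Theorem~\ref{thm:reactive}, the schedule is fixed, or is random and independent of the coding coefficients.

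A \emph{route} is a sequence of packets in which the first is injected by $s$, each later one is injected by a node that has already received its predecessor, and the last is received by $t$. The \emph{capacity} $M$ of a schedule is the largest number of routes no two of which share a packet. By Menger's theorem, some set of $M$ packets meets every route. Under any code, everything that $t$ learns about the messages is determined by these $M$ packets. In particular, $N\le M$.

\subsection{Examples}

\subsubsection{The tandem schedule}
Number the relays $1,\dots,r$. In each of $m$ rounds, $s$ sends a packet to relay $1$, which then sends a packet to relay $2$, and so on until relay $r$ sends a packet to $t$. The capacity is $m$. The rank at the sink is
\[
N(m,r):=\operatorname{rank}(T_r\cdots T_1),
\]
where the $T_j$ are independent uniform lower-triangular $m\times m$ matrices. We have $N(m,0)=m$ and $N(0,r)=0$.

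\subsubsection{Networks with average rates}
In the model of \cite{lmke}, links are delay-free, and packets injected on hyperarc $(i,J)$ are received by exactly the set $L\subset J$ at an almost sure average rate $z_{iJL}$. Wireline networks are the case $|J|=1$. The min-cut rate is
\[
C:=\min_{Q:\ s\in Q,\ t\notin Q}\ \sum_{(i,J):\ i\in Q}\ \sum_{L\not\subset Q}z_{iJL}.
\]
We show in Appendix~\ref{app:rates} that the capacity $M$ of the schedule up to time $\Delta$ satisfies $M/\Delta\to C$ almost surely.

\section{Coding theorems}
\label{sec:theorems}

For $0\le\theta\le1$ and $\lambda\ge0$, let
\[
\alpha(\theta,\lambda):=\ln\frac{1+\lambda}{1+\lambda q^{-\theta}},\qquad
\beta(\theta,\lambda):=\sum_{j\ge1}\alpha(\theta,\lambda q^{-j}),\qquad
\rho(\lambda):=\sum_{j\ge1}\frac{\lambda}{\lambda+q^j}.
\]
For real $m,r\ge0$ and real $k$, define
\begin{align*}
\ell_{\theta,\lambda}(m,r,k)&:=m\,\alpha(\theta,\lambda)-r\,\beta(\theta,\lambda)-\theta k\ln q,\\
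I(m,r,k)&:=\sup_{0\le\theta\le1,\ \lambda\ge0}\ell_{\theta,\lambda}(m,r,k),\\
\Lambda(m,r)&:=\inf_{\lambda\ge0}\left\{\frac{m}{1+\lambda}+r\rho(\lambda)\right\}.
\end{align*}
The function $I$ is finite, nonnegative, subadditive, and positively homogeneous.

\subsection{Arbitrary schedules}

\subsubsection{Unicast connections}

We start with the tandem with one relay. If the relay's rank exceeds the sink's by $h$, then the relay's next packet is innovative with probability $1-q^{-h}$. The relay thus acts as a queue whose service becomes more reliable as its backlog grows. A backlog of about $\log_q m$ builds up in $m$ rounds and is never delivered.

In a general schedule, we choose $m$ disjoint routes and let each carry at most one job at a time. When a route passes through a relay, it adds its job, if it has one, to the relay's queue. It then takes a job away with probability $1-q^{-h}$, where $h$ is the number of jobs present. The code delivers at least as much as this queueing network does.

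Each such exchange preserves a certain family of product distributions. The order of the exchanges therefore has no effect in steady state, even if different routes visit the relays in different orders. Starting with empty queues costs at most the number of jobs that the queues hold in steady state. This leads to the following theorem, which is proved in Appendices~\ref{app:queue} and~\ref{app:stationary}.

\begin{Thm}
\label{thm:ach}
Consider any schedule with $r$ relays and capacity at least $m$. For $\lambda\ge0$, let $G$ be independent of $N$ and distributed as a sum of independent variables $\Bin(r,\lambda/(\lambda+q^j))$, $j\ge1$. Then $N+G$ stochastically dominates $\Bin(m,\lambda/(1+\lambda))$. Consequently,
\[
p_e\le 2e^{-I(m,r,K-1)}\qquad\text{and}\qquad \E N\ge m-\Lambda(m,r).
\]
\end{Thm}

To obtain (\ref{eq:overhead}) for $m,r\ge1$, take $\theta=1$ and $\lambda=qm/r$. The sum defining $\beta$ telescopes, giving $e^{\beta}=1+m/r$, and $e^{-\alpha}\le q^{-1}(1+r/m)$. Hence
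\begin{equation}
p_e\le q^{K-m}\bigl(e(1+m/r)\bigr)^r.
\label{eq:simple}
\end{equation}

\subsubsection{Multicast connections}

The operation of the scheme does not depend on which nodes are sinks. We may therefore apply Theorem~\ref{thm:ach} to each sink, with its own capacity and decoding time, counting the other sinks as relays, and then add the error probabilities.

\subsection{The worst schedule}

We now show that the tandem meets these bounds. The proof is in Appendices~\ref{app:boundary}--\ref{app:loss}.

\begin{Thm}
\label{thm:conv}
There is an absolute constant $c$ such that, for all $q$, $K\ge1$, $m\ge1$, and $r\ge0$, the tandem schedule satisfies
\begin{align}
p_e&\ge e^{-I(m,r,K-1)-c\ln^2(m+r+2)},\label{eq:conv1}\\
\E N&\le m-\Lambda(m,r)+c\sqrt m\,\ln(m+r+2).\label{eq:conv2}
\end{align}
If $m\ge r\ge1$, it also satisfies
\begin{equation}
\E N\le m-r\bigl(\log_q\lfloor m/r\rfloor-5\bigr).
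\label{eq:conv3}
\end{equation}
\end{Thm}

Theorems~\ref{thm:ach} and~\ref{thm:conv} give (\ref{eq:main}). Since $I$ is homogeneous, it is the exact worst-case error exponent when $m$, $r$, and $K$ grow in proportion. The theorems also determine the expected loss.

\begin{Cor}
\label{cor:loss}
Fix $q$. The largest value of $\E[m-N]$ over schedules with capacity $m$ and $r$ relays is $(1+o(1))\Lambda(m,r)$ as $m\to\infty$, uniformly in $r\ge1$.
\end{Cor}

\noindent\emph{Remark.} Appendix~\ref{app:loss} shows that
\begin{equation}
\min\left(\frac m2,\frac r{q+1}\right)\le\Lambda(m,r)\le r+r\log_q\left(1+\frac mr\right),
\label{eq:Lambda}
\end{equation}
and that $\Lambda(m,r)=m$ exactly when $r\ge(q-1)m$. So, over a fixed field, the scheme delivers a fraction $1-o(1)$ of capacity on every schedule if and only if $r=o(m)$. When $r/m$ converges, it delivers a fraction bounded away from zero on every schedule if and only if the limit is less than $q-1$.

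\subsection{Random and reactive traffic}

Suppose that the schedule is random and independent of the coefficients, with $r\ge1$. Conditioning on it and using (\ref{eq:simple}), we find that, for every $m\ge1$,
\begin{equation}
\Pr(M<K)\le p_e\le\Pr(M<m)+q^{K-m}\bigl(e(1+m/r)\bigr)^r.
\label{eq:random}
\end{equation}
No average rates are needed here. If they exist, then $M/\Delta\to C$, and (\ref{eq:random}) shows that every rate below $C$ is achievable. This recovers Theorems~1 and~2 of \cite{lmke}.

A bound of the same strength holds when the traffic reacts to the code, as it may under feedback. The proof, in Appendix~\ref{app:reactive}, combines Haeupler's projection technique \cite{hae} with a count along disjoint routes.

\begin{Thm}
\label{thm:reactive}
Let links be delay-free. Suppose that the sender and receivers of each packet are chosen before its coefficients are drawn, with full knowledge of all earlier coefficients. Then
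\[
\Pr(\text{error},\ M\ge m)\le\frac{q^K-1}{q-1}\Pr\bigl(\Bin(m+r,1/q)\ge m\bigr)\le\binom{m+r}{r}q^{K-m}.
\]
For $K=1$, the tandem schedule gives equality in the first inequality.
\end{Thm}

\section{Error exponents for Poisson traffic with i.i.d.\ losses}
\label{sec:poisson}

Now fix a network with average rates in which the reception processes are independent Poisson processes. Let $0<R<C$ and $K=\lceil R\Delta\rceil$, and let the sink decode at time $\Delta$.

We first bound $p_e$ from above. Fix $\theta$, $\lambda$, and an integer $B>r$, and put $w=e^{-\alpha(\theta,\lambda)}$. By Lemma~\ref{lem:cuts} in the appendix, $M$ is at least the minimum of a collection of Poisson variables. Each has mean at least $(1-r/B)C\Delta$, and their number does not depend on $\Delta$. Thus
\[
\E w^M=O\bigl(e^{-(1-w)(1-r/B)C\Delta}\bigr).
\]
Theorem~\ref{thm:ach}, applied conditionally on the schedule, gives $p_e\le2q^{\theta K}e^{r\beta}\,\E w^M$. We let $\Delta\to\infty$, then $B\to\infty$, and then $\lambda\to\infty$, so that $w\to q^{-\theta}$. This yields
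\begin{equation}
\liminf_{\Delta\to\infty}\frac{-\ln p_e}{\Delta}\ge\max_{0\le\theta\le1}\bigl\{C(1-q^{-\theta})-\theta R\ln q\bigr\}.
\label{eq:exp1}
\end{equation}

For the other direction, let $\Pi$ count the packets that cross a minimum cut by time $\Delta$. It is Poisson with mean $C\Delta$, and $N\le\Pi$. By (\ref{eq:pe}), $p_e\ge\Pr(\Pi=k)\min(1,q^{K-1-k})$ for every $k$. Take $k=\lfloor x\Delta\rfloor$ with $x=\max(R,C/q)$. Stirling's formula gives
\begin{equation}
\limsup_{\Delta\to\infty}\frac{-\ln p_e}{\Delta}\le C-x-x\ln(C/x)+(x-R)\ln q.
\label{eq:exp2}
\end{equation}
The choice $q^{-\theta}=x/C$ in (\ref{eq:exp1}) matches (\ref{eq:exp2}), so we have proved the following.

\begin{Thm}
For Poisson traffic with i.i.d.\ losses,
\[
\lim_{\Delta\to\infty}\frac{-\ln p_e}{\Delta}=
\begin{cases}
C-R-R\ln(C/R)&\text{if } C/q\le R<C,\\
C(1-1/q)-R\ln q&\text{if } 0<R<C/q.
\end{cases}
\]
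\end{Thm}

\noindent\emph{Remark.} In \cite{lmke}, the first expression is given for all $R$. It is too large when $R<C/q$. At such rates, the dominant error event is that more than $K$ packets arrive but their global encoding vectors fail to span $\F^K$.

\section{Conclusion}

Over a fixed field, the worst-case performance of random linear coding is governed by the capacity of the schedule and the number of relays. Cycles, broadcast, and irregular timing cannot make it appreciably worse than on a tandem.

We have not proved that the tandem is exactly the worst schedule. Theorem~\ref{thm:reactive} shows that it is for $K=1$ and delay-free links, but in general our bounds leave the quasi-polynomial factor in (\ref{eq:main}). Removing it would follow from a positive answer to this question: does $N$ stochastically dominate $N(m,r)$ for every schedule with capacity $m$ and $r$ relays?

\appendices
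\section{Formal arguments for main results}

Throughout, $V_v$ is the span of the auxiliary encoding vectors currently stored by node $v$. Given the past, a packet injected by a relay $v$ has an auxiliary vector that is uniform on $V_v$.

\subsection{Comparison with a queueing network}
\label{app:queue}

Fix $m$ disjoint routes. By shortening them, we may assume that $s$ injects only the first packet of each route and that $t$ injects none. Give each route a \emph{carrier}, which holds zero or one job, and give each relay a queue.

Whenever a relay $v$ injects a packet that belongs to one of the routes, an \emph{exchange} occurs between that route's carrier and the queue of $v$. Suppose that the two hold $h$ jobs in total. With probability $1-q^{-h}$, the exchange \emph{succeeds}: one job goes to the carrier and $h-1$ go to the queue. Otherwise all $h$ go to the queue.

In the \emph{standard start}, all carriers are full and all queues are empty. Let $X$ be the number of full carriers at the end of the schedule, from this start.

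\begin{Lem}
\label{lem:queue}
The code and the queueing network can be coupled so that $N\ge X$.
\end{Lem}

\begin{IEEEproof}
We label the $m$ jobs with linearly independent vectors and maintain two properties. A job in the queue of $v$ has a label in $V_v$. A job in a carrier is labeled with the auxiliary vector of the latest packet injected on its route, or of the first packet if none has been injected. The initial labels are distinct unit vectors.

Consider an exchange at $v$ involving $h$ jobs. Node $v$ has received the previous packet of the route, so all $h$ labels lie in $V_v$. Let $W$ be the span of the other $m-h$ labels. Then $\dim(V_v+W)-\dim W\ge h$. The vector $y$ of the injected packet is therefore outside $W$ with conditional probability at least $1-q^{-h}$.

Using extra randomness, choose a subevent of $\{y\notin W\}$ with conditional probability exactly $1-q^{-h}$, and declare success on it. On failure, keep all labels. On success, $y$ and the other $m-h$ labels are independent. By the Steinitz exchange lemma, they extend to an independent set of size $m$ using $h-1$ of the $h$ old labels. Give these $h-1$ labels to the queue and give $y$ to the carrier. Both properties persist.

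At the end, the labels in the full carriers are independent vectors that $t$ has received.
\end{IEEEproof}

\subsection{Stationarity and the proof of Theorem~\ref{thm:ach}}
\label{app:stationary}

In the \emph{stationary start}, all carriers and queues are independent. A carrier is full with probability $\lambda/(1+\lambda)$, and a queue holds $g$ jobs with probability
\[
\frac{1}{Z(\lambda)}\,\frac{\lambda^g}{\prod_{i=1}^g(q^i-1)}.
\]
Comparing coefficients shows that the normalizing constant satisfies $Z(q\lambda)=(1+\lambda)Z(\lambda)$. Hence $Z(\lambda)=\prod_{j\ge1}(1+\lambda q^{-j})$. The generating function of a queue length is $Z(\lambda z)/Z(\lambda)$, so this length is a sum of independent Bernoulli variables with means $\lambda/(\lambda+q^j)$, $j\ge1$. The total content $G$ of the queues thus has the law stated in the theorem. For $z=q^{-\theta}$, the contents $b$ of a carrier and $g$ of a queue satisfy
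\begin{equation}
\E z^b=e^{-\alpha(\theta,\lambda)},\qquad \E z^g=e^{-\beta(\theta,\lambda)}.
\label{eq:pgf}
\end{equation}

Under this law, given that a carrier and a queue hold $h$ jobs in total, the odds that the carrier is full are $q^h-1$ to $1$. These are also the odds of success. An exchange therefore resamples the pair from its conditional law, and so preserves the product law. It follows that the final number $X'$ of full carriers, from the stationary start, is $\Bin(m,\lambda/(1+\lambda))$.

To compare the two starts, attach to each exchange an independent integer $\Theta\ge1$ with $\Pr(\Theta>h)=q^{-h}$, and let the exchange succeed when $h\ge\Theta$. The resulting contents, $\mathbf 1\{h\ge\Theta\}$ and $h-\mathbf 1\{h\ge\Theta\}$, are both nondecreasing in $h$. With the thresholds shared, the dynamics therefore preserve coordinatewise order.

Take a third system, with all carriers full and with the same initial queues as the stationary system. It dominates both of the others at all times, and it contains exactly $G$ more jobs than the standard system. So its final number of full carriers is at least $X'$ and at most $X+G$. Thus $X'\le X+G$. Since $X$ depends only on the thresholds, it is independent of $G$. Lemma~\ref{lem:queue} now gives the stochastic domination.

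Taking means gives $\E N\ge m-\Lambda(m,r)$. Applying the decreasing function $x\mapsto z^x$ and using (\ref{eq:pgf}) gives $\E z^N\le e^{-m\alpha+r\beta}$. Since $\min(1,u)\le u^\theta$ for $u>0$, we obtain
\begin{equation}
\E\min(1,q^{k-N})\le e^{-I(m,r,k)}\qquad\text{for all }k.
\label{eq:upper}
\end{equation}
Together with (\ref{eq:pe}), this completes the proof.

\subsection{The stationary tandem}
\label{app:boundary}

For integers $m,r\ge0$ and any integer $k$, let
\[
J(m,r,k):=-\ln\E\min\bigl(1,q^{k-N(m,r)}\bigr).
\]
By (\ref{eq:upper}), $J\ge I$. We first record that $J$ is subadditive.

\begin{Lem}
\label{lem:sub}
The rank $N(m_1+m_2,r_1+r_2)$ is at most the sum of two independent variables distributed as $N(m_1,r_1)$ and $N(m_2,r_2)$. Consequently, $J(x+y)\le J(x)+J(y)$.
\end{Lem}

\begin{IEEEproof}
Write the product as $T''T'$, where $T'$ contains the first $r_1$ factors. Let $P$ and $P'$ project onto the first $m_1$ and the last $m_2$ coordinates. Then
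\[
\operatorname{rank}(T''T')\le\operatorname{rank}(PT')+\operatorname{rank}(T''P').
\]
By triangularity, the two terms are the ranks of the upper-left block of $T'$ and the lower-right block of $T''$. They are independent and have the stated laws. The second claim follows from $\min(1,uv)\ge\min(1,u)\min(1,v)$.
\end{IEEEproof}

The next lemma says that each linear bound $J\ge\ell_{\theta,\lambda}$ is nearly tight somewhere on every scale. For $n\ge1$, let
\[
\mathcal X_n:=\{(m,r,k)\in\mathbb Z_{\ge0}^3:\ \max(m,r)=n,\ k\le m\},\qquad \delta_n:=\ln\bigl(2(n+1)^3\bigr).
\]

\begin{Lem}
\label{lem:good}
For every $\theta\in[0,1]$, $\lambda\ge0$, and $n\ge1$, some $x\in\mathcal X_n$ satisfies $J(x)<\ell_{\theta,\lambda}(x)+\delta_n$.
\end{Lem}

\begin{IEEEproof}
Consider a tandem with $n$ rounds and relays $0,\dots,n$, and call the sink node $n+1$. Draw carrier contents $b_1,\dots,b_n$ and queue contents $g_0,\dots,g_n$ from the stationary start. Let relay $j$ initially store $g_j$ unit vectors. At the start of round $i$, give relay $0$ one more unit vector if $b_i=1$. All these unit vectors are distinct. In each round, relays $0,\dots,n$ then transmit in turn.

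Put $d_j=\dim(V_j+\dots+V_{n+1})$. A transmission by relay $j$ can change only $d_{j+1}$, and it raises $d_{j+1}$ by one with probability
\begin{equation}
1-q^{-(d_j-d_{j+1})}.
\label{eq:exact}
\end{equation}
So the differences $d_j-d_{j+1}$ follow the queueing network exactly. By stationarity, the final rank $H$ at the sink is $\Bin(n,\lambda/(1+\lambda))$.

We now compute $H$ by columns. The sink's matrix has $n$ rows and one column for each unit vector. Let $T_j$ be the triangular matrix that relay $j\ge1$ applies to the packets it receives. Define subspaces $U_{-n}\subset\dots\subset U_n$ of $\F^n$ by
\begin{align*}
U_j&:=T_n\cdots T_{j+1}\,\F^n&&(0\le j\le n),\\
U_{-i}&:=T_n\cdots T_1\operatorname{span}(e_{i+1},\dots,e_n)&&(1\le i\le n),
\end{align*}
where $e_1,\dots,e_n$ is the standard basis. Their dimensions are distributed as $N(n,n-j)$ and $N(n-i,n)$, respectively.

Assign level $j$ to a unit vector initially stored by relay $j$, and level $1-i$ to one supplied in round $i$. Condition on the matrices $T_j$ and on the initial contents. The remaining randomness consists of the coefficients applied directly to the unit vectors. The columns are then independent, and a column of level $l$ is uniform on $U_l$. The number $a_l$ of columns of level greater than $l$ is given by
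\[
a_j=g_{j+1}+\dots+g_n,\qquad a_{-i}=g_0+\dots+g_n+b_1+\dots+b_i.
\]
Let $\mu:=\min_{-n\le l\le n}(\dim U_l+a_l)$. The choice $l=n$ shows that $\mu\le n$, and the choice $l=-n$ shows that there are at least $\mu$ columns.

Sort the columns by decreasing level. If the $p$th has level $l$, then $a_l\le p-1$, so $\dim U_l\ge\mu-p+1$. Expose the columns $p=\mu,\mu-1,\dots,1$ in that order. The $i$th one exposed is uniform on a space of dimension at least $i$.

Let $D$ count the exposed columns that lay in the span of those exposed before them. At each step, $D$ increases with conditional probability at most $q^{-D-1}$, so the mean of $q^D$ increases by less than one. At the end, $H\ge\mu-D$. The conditional mean of $q^{\mu-H}$ is therefore at most $n+1$. With $z=q^{-\theta}$, Jensen's inequality gives
\[
\E z^H\le(n+1)\,\E z^\mu\le(n+1)\sum_{l=-n}^n\E z^{\dim U_l}\,\E z^{a_l}.
\]
Write $\Phi(m,r)=\E z^{N(m,r)}$. By (\ref{eq:pgf}), this reads
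\[
e^{-n\alpha}\le(n+1)\left[\sum_{j=0}^n\Phi(n,n-j)e^{-(n-j)\beta}+\sum_{i=1}^n\Phi(n-i,n)e^{-i\alpha-(n+1)\beta}\right].
\]
Multiply by $e^{n\alpha}$. Since $\beta\ge0$ and
\[
\Phi(m,r)=\sum_{k=0}^m\Pr(N(m,r)=k)\,q^{-\theta k}\le\sum_{k=0}^m e^{-J(m,r,k)}q^{-\theta k},
\]
we obtain
\[
1\le(n+1)\sum_{x\in\mathcal X_n}e^{\ell_{\theta,\lambda}(x)-J(x)}.
\]
The lemma follows because $|\mathcal X_n|<2(n+1)^2$.
\end{IEEEproof}

\subsection{The error probability of the tandem}
\label{app:round}

We use three standard facts \cite{sch}. A feasible linear program $\min\{c^\top a: Aa=y,\ a\ge0\}$ that is bounded below has the same value as its dual. It has an optimal basic solution, with at most $\operatorname{rank}A$ nonzero entries. Finally, that solution is integral if $y$ is integral and each column of $A$ is, up to sign, a $0$--$1$ vector whose ones are consecutive.

Fix $n\ge1$ and an integer point $y=(m,r,k)$ with $m,r\ge0$. Form a program whose columns are the vectors $x\in\mathcal X_n$, each with cost $J(x)-\delta_n$, and the three additional vectors
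\[
(0,1,0),\qquad(0,0,1),\qquad(0,0,-1).
\]
The additional vectors have costs $0$, $0$, and $\ln q$, which are their values of $J$. We minimize the total cost subject to $\sum_x a_xx=y$ and $a_x\ge0$.

The program is feasible because $(n,0,0)\in\mathcal X_n$. Every feasible point satisfies
\begin{equation}
\sum_{x\in\mathcal X_n}a_x\le\frac{m+r}{n},
\label{eq:mass}
\end{equation}
so the program is bounded below.

We claim that its value is at most $I(y)$. A dual feasible point is a linear function $f$ that is at most the cost on every column. Because of the three additional columns, we can write
\[
f(m',r',k')=\tilde\alpha m'-\tilde\beta r'-\theta k'\ln q,\qquad \tilde\beta\ge0,\quad 0\le\theta\le1.
\]
If $\theta=0$, the column $(n,0,n)$, on which $J=0$, forces $\tilde\alpha<0$. Then $f(y)\le0\le I(y)$.

If $\theta>0$, then $\beta(\theta,\cdot)$ increases continuously from $0$ to $\infty$, so we can choose $\lambda$ with $\beta(\theta,\lambda)=\tilde\beta$. Lemma~\ref{lem:good} provides a column $x$ with
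\[
f(x)\le J(x)-\delta_n<\ell_{\theta,\lambda}(x).
\]
The functions $f$ and $\ell_{\theta,\lambda}$ differ only in their first coefficient, so $\tilde\alpha<\alpha(\theta,\lambda)$. Hence $f(y)\le\ell_{\theta,\lambda}(y)\le I(y)$. The claim follows by duality.

By the claim and (\ref{eq:mass}), there is a basic solution with at most three nonzero entries such that
\begin{equation}
\sum_x a_xJ(x)\le I(y)+\delta_n\frac{m+r}{n}.
\label{eq:lp}
\end{equation}
Let $\sigma(L)$ be the supremum of $J-I$ over integer points with $m,r\ge0$ and $m+r\le L$.

For $n=1$, every column has the consecutive-ones property when the coordinates are ordered as $(r,m,k)$. The $a_x$ are then integers, and Lemma~\ref{lem:sub} and (\ref{eq:lp}) give $\sigma(6)\le6\delta_1$.

For general $n$, we round down. The remainder $u:=\sum_x(a_x-\lfloor a_x\rfloor)x$ is an integer point whose first two coordinates are nonnegative and sum to at most $6n$. Using subadditivity of $J$, then subadditivity and homogeneity of $I$, and then $I\le J$, we get
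\[
J(y)\le\sum_x\lfloor a_x\rfloor J(x)+I(u)+\sigma(6n)\le\sum_xa_xJ(x)+\sigma(6n).
\]
With (\ref{eq:lp}), this shows that
\[
\sigma(12n)\le12\delta_n+\sigma(6n).
\]
Iterating over $n=1,2,4,\dots$ gives $\sigma(L)=O(\ln^2(L+2))$, with an absolute implied constant. By (\ref{eq:pe}), this proves (\ref{eq:conv1}).

\subsection{The expected loss of the tandem}
\label{app:loss}

Differentiation gives, with $\lambda'=\lambda q^{-\theta}$,
\[
\frac{\partial}{\partial\theta}\ell_{\theta,\lambda}(m,r,k)=\left(m-\frac{m}{1+\lambda'}-r\rho(\lambda')-k\right)\ln q\le(m-\Lambda(m,r)-k)\ln q.
\]
Since $\ell_{0,\lambda}=0$, we have $I(m,r,k)=0$ for $k=\lceil m-\Lambda(m,r)\rceil$. For this $k$, therefore, $J(m,r,k)\le\sigma(m+r)$.

Next we need concentration. By (\ref{eq:exact}), $N(m,r)$ is distributed as $x_r(m)$, where $x_0(i)=i$, $x_j(0)=0$, and
\[
x_j(i)=x_j(i-1)+\mathbf 1\{x_{j-1}(i)-x_j(i-1)\ge\Theta_{ij}\}
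\]
for independent thresholds $\Theta_{ij}$ as in Appendix~\ref{app:stationary}. This update is nondecreasing in both arguments and commutes with adding a constant to both, so it does not increase distances in the maximum norm. Changing the thresholds of one round changes each $x_j$ in that round by at most one. It therefore changes $x_r(m)$ by at most one. The bounded differences inequality \cite{mcd} gives
\[
\Pr(N\le\E N-u)\le e^{-2u^2/m}\qquad(u\ge0).
\]
Put $v=\E N-k$, so that $v\le m$. If $v>0$, then
\[
e^{-\sigma(m+r)}\le\E\min(1,q^{k-N})\le e^{-v^2/(2m)}+2^{-v/2}\le2e^{-v^2/(3m)}.
\]
Thus $v\le\sqrt{3m(\sigma(m+r)+1)}$, which proves (\ref{eq:conv2}).

For (\ref{eq:conv3}), first take one relay. In each round, the loss rises from $d$ to $d+1$ with probability $q^{-d-1}$. The time for it to reach $d$ has mean at most $2q^d$, so $\Pr(m-N(m,1)<d)\le2q^d/m$. Summing over $1\le d\le\log_qm$ gives $\E[m-N(m,1)]\ge\log_qm-5$. Now apply Lemma~\ref{lem:sub} with $r$ blocks of size $(\lfloor m/r\rfloor,1)$ and one block with no relay. This completes the proof of Theorem~\ref{thm:conv}.

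We turn to the properties of $\Lambda$. The lower bound in (\ref{eq:Lambda}) follows by considering $\lambda\le1$ and $\lambda\ge1$ separately. The upper bound follows by taking $\lambda=m/r$, since
\[
\rho(\lambda)\le\int_0^\infty\frac{\lambda\,dx}{\lambda+q^x}=\log_q(1+\lambda).
\]
The inequality $\rho(\lambda)\ge\lambda/((q-1)(1+\lambda))$ shows that $\Lambda=m$ when $r\ge(q-1)m$. For smaller $r$, the expression defining $\Lambda$ has a negative derivative at $\lambda=0$, so $\Lambda<m$.

It remains to prove the lower bound in Corollary~\ref{cor:loss}. The loss of the tandem is nondecreasing in $r$, so we may assume that $r\le(q-1)m$. If $r\ge m^{2/3}$, then (\ref{eq:Lambda}) shows that the error term in (\ref{eq:conv2}) is $o(\Lambda)$. If $r<m^{2/3}$, then (\ref{eq:conv3}), (\ref{eq:Lambda}), and Theorem~\ref{thm:ach} show that both the expected loss and $\Lambda$ equal $r(\log_q(m/r)+O(1))$. In this range, $\log_q(m/r)\to\infty$ uniformly.

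\subsection{Networks with average rates}
\label{app:rates}

Let links be delay-free, and divide $[0,\Delta]$ into $B>r$ equal intervals. For a set $Q$ containing $s$ but not $t$, let $\Gamma_b(Q)$ count the packets in the $b$th interval that are injected in $Q$ and received by some node outside $Q$.

\begin{Lem}
\label{lem:cuts}
There are a set $S$ of $B-r$ intervals and cuts $Q_b$, $b\in S$, such that $M\ge\sum_{b\in S}\Gamma_b(Q_b)$.
\end{Lem}

\begin{IEEEproof}
Take a set $\mathcal C$ of $M$ packets that meets every route. Call $s$ \emph{reached} from the start. Call another node reached once it receives, from a reached node, a packet outside $\mathcal C$. The sink is never reached, so the set of reached nodes changes at most $r$ times. In at least $B-r$ intervals it equals a constant set $Q_b$. Every packet counted by $\Gamma_b(Q_b)$ in such an interval belongs to $\mathcal C$.
\end{IEEEproof}

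With average rates, each of the finitely many ratios $B\Gamma_b(Q)/\Delta$ converges almost surely to a limit of at least $C$. Hence $\liminf M/\Delta\ge(1-r/B)C$ for every $B$. Every route crosses a minimum cut, so also $\limsup M/\Delta\le C$. With independent Poisson receptions, each possible sum in Lemma~\ref{lem:cuts} is Poisson with mean at least $(1-r/B)C\Delta$.

\subsection{Reactive traffic}
\label{app:reactive}

Fix a nonzero $\xi\in\F^K$. Call a node \emph{informed} if it stores a packet whose global encoding vector $\gamma$ has $\gamma\cdot\xi\ne0$. The source is always informed. Call a packet a \emph{trial} if its sender is informed and some receiver is not. Given the past, a trial fails, meaning that $\gamma\cdot\xi=0$, with probability $1/q$. Padding with independent trials if necessary, we obtain an i.i.d.\ sequence.

Suppose that $t$ is never informed and that $M\ge m$. At most $r$ actual trials succeed, since each success informs a new relay. Moreover, every route contains a failed trial, namely its first packet that leaves the next node on the route uninformed. So at least $m$ trials fail. It follows that at least $m$ of the first $m+r$ trials fail, an event of probability
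\[
\Pr\bigl(\Bin(m+r,1/q)\ge m\bigr)\le\binom{m+r}{r}q^{-m}.
\]
An error means that $t$ is uninformed for some $\xi\neq0$. A union bound over the $(q^K-1)/(q-1)$ lines of $\F^K$ proves the inequalities.

In the tandem, every round that leaves $t$ uninformed contains exactly one failed trial, and $t$ is informed by the $(r+1)$th success. For $K=1$, an error thus occurs exactly when $m$ failures precede the $(r+1)$th success. This gives the stated equality.

\end{document}
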